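\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Large Normal Helly Circular-Arc Graphs are Set Reconstructible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A card of a graph is an unlabeled subgraph obtained by deleting one vertex. A graph is reconstructible if it is determined by the multiset of its cards, and set reconstructible if it is determined by the set of its cards. Kelly and Ulam conjectured that all graphs with at least three vertices are reconstructible, and Harary conjectured that all graphs with at least four vertices are set reconstructible. We prove both conjectures for all sufficiently large normal Helly circular-arc graphs, that is, for intersection graphs of arcs of a circle no three of which cover it. The Kelly--Ulam conjecture was previously known for the subclass of interval graphs; the case of Harary's conjecture is new even for interval graphs.

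\medskip\noindent{\bf Keywords:} graph reconstruction, set reconstruction, interval graphs, normal Helly circular-arc graphs.
\end{abstract}

\section{Introduction}

A \emph{card} of a graph $G$ is the isomorphism type of a subgraph $G-v$. The graph is \emph{reconstructible} if every graph with the same multiset of cards is isomorphic to it, and \emph{set reconstructible} if this holds for every graph with the same set of cards. The reconstruction conjecture \citep{Kelly,Ulam} asserts that every graph with at least three vertices is reconstructible. \citet{Harary} proposed the stronger conjecture that every graph with at least four vertices is set reconstructible.

Most results on the first conjecture count subgraphs by means of Kelly's lemma, which needs the multiplicities of the cards. Accordingly, less is known about the second. It holds for trees and disconnected graphs \citep{Manvel70,Manvel76}, unicyclic graphs \citep{AC}, outerplanar graphs \citep{Giles}, and graphs with at most $13$ vertices \citep{McKay}. As for intersection graphs, \citet{Rimscha} proved that unit interval graphs are reconstructible, and \citet{HKOS} extended this to all interval graphs. The latter theorem is the closest to ours, and it concerns the multiset of cards. To our knowledge, neither the set reconstruction of interval graphs nor the reconstruction of their circular analogues had been established.

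A \emph{normal Helly circular-arc} (NHCA) graph is the intersection graph of a family of arcs of a circle in which no three or fewer arcs cover the circle. Every interval graph is NHCA.

\begin{theorem}\label{thm:main}
There is an integer $n_0$ such that every NHCA graph with at least $n_0$ vertices is set reconstructible.
\end{theorem}

If nonisomorphic graphs $G$ and $H$ have the same set of cards, then any vertex of one of them can be exchanged for a new vertex so as to obtain the other. We perform many such exchanges in succession. The result is always $G$ or $H$, and these graphs can be laid around a circle in essentially only $O(n)$ ways. It will follow that almost every exchange has no effect, and this is incompatible with the alternation between $G$ and $H$. The comparison of many exchanges with few isomorphisms is in the spirit of the edge reconstruction arguments of \citet{Lovasz} and \citet{Muller}.

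Section~\ref{sec:prelim} collects the results that we quote, and Section~\ref{sec:cells} describes the models of NHCA graphs without large modules. In Section~\ref{sec:counter} we exclude three configurations from a counterexample. This allows us, in Section~\ref{sec:removable}, to find many vertices whose deletion keeps the model rigid. These vertices are exchanged in Section~\ref{sec:exchange}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and subgraphs are induced. We write $M+v$ and $M-v$ for adding and removing an element. The order $n$ is always assumed to be sufficiently large, and we omit roundings.

\subsection{Cards and modules}

A vertex $v\notin M$ \emph{splits} a set $M$ if it has a neighbor and a non-neighbor in $M$. A \emph{module} is a nonempty set without splitters; it is \emph{proper} if it is not the whole vertex set. A graph with at least four vertices is \emph{prime} if its proper modules are singletons. \emph{Twins} are vertices with the same closed neighborhood. A graph is \emph{co-connected} if its complement is connected.

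If $X$ is connected and co-connected, then its maximal proper modules, called simply \emph{maximal modules}, partition $V(X)$ and the quotient is prime \citep{Gallai}. We say that $X$ is \emph{tight} if every proper module has fewer than $|V(X)|/5$ vertices, and \emph{$\lambda$-tight} if in addition every proper module has fewer than $\lambda$ vertices. Tight graphs are connected and co-connected.

\begin{theorem}[\citealp{Manvel76}]\label{thm:manvel}
Disconnected graphs with at least four vertices, and hence their complements, are set reconstructible.
\end{theorem}

\begin{theorem}[\citealp{ST}; this form is in \citealp{BGW}]\label{thm:st}
Every vertex of a prime graph of order $q\geq6$ lies in a prime subgraph of order $q-1$ or $q-2$.
\end{theorem}

\subsection{Normal Helly circular-arc graphs}

By a \emph{model} we mean a family of arcs with distinct extremes, no three or fewer of which cover the circle. We identify vertices with arcs. An arc $x$ goes clockwise from its \emph{beginning point} $s(x)$ to its \emph{ending point} $t(x)$. A \emph{run} is a maximal sequence of consecutive beginning points, or of consecutive ending points. A \emph{clique} is a maximal complete set, a \emph{hole} is an induced cycle of length at least four, and a \emph{wheel} is a hole plus a vertex adjacent to all of it.

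\begin{theorem}[\citealp{LSS}]\label{thm:lss}
In a model, the arcs that meet a given arc do not cover the circle, and the cliques correspond bijectively to the places where a beginning point is immediately followed by an ending point. NHCA graphs contain no wheel and no $3$-sun.
\end{theorem}

\begin{theorem}[\citealp{CGS}]\label{thm:cgs}
With finitely many exceptions, a minimal non-NHCA graph is a wheel, a hole plus an isolated vertex, or a member of one of two infinite chordal families. Each graph in these two families consists of an induced path and at most five further vertices, none of which splits the interior of the path.
\end{theorem}

We also use the following elementary facts.
\begin{enumerate}[(F1)]
\item The arcs of a hole cover the circle, so holes are dominating. A model without holes does not cover the circle, so its graph is an interval graph.
\item There are no pairwise adjacent $u_1,u_2,u_3$ and further vertices $z_1,z_2,z_3$ such that $z_i$ is adjacent to $u_j$ exactly when $i\neq j$. Indeed, these would induce a $3$-sun or contain a wheel.
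\item The inner arcs of an induced path appear in order around the circle. Hence the neighbors of any other vertex form $O(1)$ subpaths.
\item The vertices have $O(|W|^2)$ different neighborhoods in any nonempty set $W$.
\end{enumerate}

\section{The cells of an NHCA graph}\label{sec:cells}

Throughout this section $X$ is a tight NHCA graph. We first locate its modules in a model.

\begin{lemma}\label{lem:core}
Let $M$ be a maximal module that is not complete. There is a stretch of the circle, the \emph{core} of $M$, going from the first ending point to the last beginning point of $M$, that is covered by every neighbor of $M$ and contains no extreme of an arc outside $M$.
\end{lemma}

\begin{proof}
Take a neighbor $u$ of $M$. By Theorem~\ref{thm:lss}, the arcs meeting $u$ lie on a line. On this line let $x\in M$ end first and $y\in M$ begin last. They are disjoint, and $u$ covers the stretch from $t(x)$ to $s(y)$.

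Suppose that a neighbor $u'$ does not cover this stretch. Then $u'$ joins $x$ and $y$ the other way around, and $u\cap u'=\emptyset$ because no three arcs cover the circle. Each arc of $M$ covers one of the two gaps between $u$ and $u'$, and arcs covering different gaps are disjoint. So $M$ leaves two stretches uncovered. Each neighbor of $M$ covers one of them, neighbors covering different ones are disjoint, and each non-neighbor lies inside one of them. This partitions $X$ into at most five modules, contrary to tightness.

Finally, a non-neighbor of $M$ with an extreme in the core lies inside the core. Adding all such arcs to $M$ gives a proper module, so there are none.
\end{proof}

A \emph{cut} is a run of ending points that is not in a core. A \emph{cell} is the set of vertices that begin between two consecutive cuts. The \emph{last cell} of $x$ is the cell of the last vertex that begins before $t(x)$. We say that $x$ \emph{covers} the vertices in the cells after its own, up to and including its last cell. Two vertices in different cells are adjacent if and only if one covers the other.

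\begin{lemma}\label{lem:unique}
After possibly reflecting one of them, any two models of $X$ have the same circular sequence of cells and assign the same last cell to each vertex. Two vertices have the same cell and the same last cell if and only if they lie in the same maximal module.
\end{lemma}

\begin{proof}
Reorder each core so that its beginning points come first. This makes every maximal module complete and, as the neighbors of a module cover its core, the result is still a model. Its runs of beginning points are the cells. By Theorem~\ref{thm:lss}, the cell and the last cell of a vertex correspond to the first and the last clique containing it in a circular ordering of the cliques of the prime quotient $Q$. It suffices to show that this ordering is unique up to reversal.

If $Q$ has no hole, then all its models are interval models, and a prime interval graph has only one consecutive ordering of its cliques, up to reversal \citep{Hsu}. Suppose that $Q$ has a hole and two essentially different orderings. By the PC-tree description of circular-ones orderings \citep{HM}, the first ordering can be divided into intervals $P,P'$, each with at least two cliques, so that every vertex occurring in both occurs in all of $P$ or in all of $P'$. If both possibilities arise, two adjacent arcs occur in all the cliques. What they leave uncovered lies between two consecutive cliques and, since the circle is covered, is covered by a third arc. This is impossible, so we may assume that only the first possibility arises. Then the vertices occurring only in $P$ form a proper module with at least two vertices, a contradiction.
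\end{proof}

Thus $X$ has two \emph{directions}, and its cells depend only on the direction. A direction of $X$ induces one on each tight subgraph. Number the vertices circularly by their beginning points; these numbers are \emph{positions}. The \emph{word} of $X$ has a letter $(\beta,\tau)$ at each position. If the position is the final one of a cell $C$, then $\beta$ is the number of vertices whose last cell is $C$, and $\tau$ is the number of these that lie in $C$. Otherwise the letter is $(0,0)$. The word depends only on the direction and the origin.

\begin{lemma}\label{lem:delete}
Suppose that $X$ and $X-A$ are tight.
\begin{enumerate}[(i)]
\item Two vertices of $X-A$ that share a cell of $X$ share a cell of $X-A$.
\item If both graphs are $\lambda$-tight and $|A|\leq k\leq\lambda$, then, apart from the positions of $A$ and $O(k)$ intervals of length $O(\lambda)$, they have the same cuts and the same letters.
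\end{enumerate}
\end{lemma}

\begin{proof}
Use a model of $X$ and its restriction. If $t(x)$ precedes $s(y)$ in a core of $X$ and $x,y\notin A$, then $x$ and $y$ are nonadjacent members of a proper module of $X-A$, so the stretch between them is still in a core. This gives (i).

A non-complete maximal module of $X-A$ is a maximal module of $X$ unless some $a\in A$ joins it or splits it. In the second case $a$ has an extreme in the stretch occupied by the module. These stretches are disjoint, so $O(k)$ cores are affected, each with fewer than $\lambda$ vertices. Otherwise, each deleted extreme changes $O(1)$ cuts and letters.
\end{proof}

\section{The structure of a counterexample}\label{sec:counter}

From now on, $G$ is an NHCA graph of order $n$, and $H\not\cong G$ has the same set of cards. By Theorem~\ref{thm:manvel}, both are connected and co-connected, and every proper subgraph of $H$ is NHCA. When $X$ is one of $G,H$, we write $X'$ for the other. For each $v\in V(X)$ there is a vertex $v'$ with $X-v\cong X'-v'$.

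\subsection{Modules}

The next proof starts by marking a module through a missing order, as \citet{BGW} do with a missing isomorphism type. Since multiplicities are not available, the rest of the argument is different.

\begin{lemma}\label{lem:modules}
The graphs $G$ and $H$ are $n^{0.6}$-tight.
\end{lemma}

\begin{proof}
Suppose that one of them has a maximal module of order at least $n^{0.6}$. It then has no prime subgraph of order $n-1$ or $n-2$, so neither graph is prime, by Theorem~\ref{thm:st}. Call a maximal module \emph{big} if it is not a singleton. Deleting a vertex of a big module preserves the quotient. Deleting any other vertex leaves a smaller quotient, or a graph that is not connected or not co-connected. Hence the two quotients have the same order, and $v$ is in a big module exactly when $v'$ is.

Only $O(n^{0.4})$ maximal modules have order at least $n^{0.6}/2$. So one of the graphs, say $X$, has such a module $M$ for which $|M|-1$ is not the order of a maximal module of either graph. Deleting a vertex of $M$ shows that $X'$ is obtained from $X$ by replacing $M$ with a graph $M'\not\cong M$ of the same order.

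Suppose that there is another big module $B$, and let $u\in B$. Comparing the maximal modules of $X-u$ and $X'-u'$ gives an equality of multisets of isomorphism types
\[
\{M,\ B',\ B-u\}=\{M',\ B,\ B'-u'\},
\]
where $B'$ is the module containing $u'$. Since $B$ is also a maximal module of $X'$, there is a similar equality with $M$ and $M'$ interchanged. If $B\cong M'$, then the only members of order $|M|-1$ are $B-u$ and $B'-u'$, and cancelling them gives $M\cong M'$. So $B\not\cong M'$ and, symmetrically, $B\not\cong M$. Therefore $M\cong B'-u'$, $B'\cong B$ and $M'\cong B-u$. As $u$ is arbitrary, every card of $B$ is $M'$, although one of them is $M$.

Thus $M$ and $M'$ are the only big modules, and they have the same set of cards. By Theorem~\ref{thm:manvel} they are connected and co-connected. For any $u\notin M$, the graph $X-u$ has a module isomorphic to $M'$. It is disjoint from $M$, since a connected and co-connected module overlaps no other module. Let $Q$ be the quotient and $x$ its vertex representing $M$. We have shown that, for every $u\neq x$, the graph $Q-u$ has a module of order $|M|$ avoiding $x$. This fails when $u$ lies outside the prime subgraph through $x$ given by Theorem~\ref{thm:st}.
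\end{proof}

\subsection{Threads}

For a set $U$, a vertex is \emph{$U$-thin} if it is adjacent to all of $U$ and to at most two other vertices. A \emph{thread} is a component of order at least $10$ of the subgraph of $U$-thin vertices, for some $U$. It is a path or a cycle, and $U$ is the set of its common neighbors.

\begin{lemma}\label{lem:threads}
Every thread of $G$ or $H$ has fewer than $n^{0.7}$ vertices. Consequently, $H$ is NHCA.
\end{lemma}

\begin{proof}
A cyclic thread of $X$ would be all of $X$, since $X$ is connected and contains no wheel, and cycles are clearly set reconstructible. So the threads of $G$ and $H$ are paths. Let $\ell=n^{0.7}$.

No vertex is an inner vertex of two threads $T,T'$. Otherwise their sets $U\neq U'$ have equal size, and a vertex of $U'\setminus U$ lies in $T$. Then all but two vertices of $T'$ lie in $U$, which produces a wheel. Hence $G$, $H$ and their cards have $O(n/\ell)$ threads of order $\Omega(\ell)$.

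By (F3), a thread of order at least $\ell/4$ in $X-w$ contains a component of $T-w$, for some thread $T$ of $X$ of order $\Omega(\ell)$. It equals this component unless a neighbor of an end of $T$ becomes thin when $w$ is deleted. This happens for at most six vertices $w$ for each $T$; call them \emph{special}.

Let $\Lambda$ consist of the numbers $|T'|$ and $|T'|-1$ for the threads $T'$ of order $\Omega(\ell)$ in $X'$, and of the orders, when at least $\ell/4$, of the threads of $X'-w$ with $w$ special. Then $|\Lambda|=O(n^{0.6})$. If $X$ has a thread $T$ of order at least $\ell$, choose a non-special $v\in T$ such that both paths of $T-v$ have orders at least $\ell/4$ and outside $\Lambda$. Then $v'$ is an inner vertex of a thread $T'$, and the isomorphism $X-v\to X'-v'$ takes these paths to the two paths of $T'-v'$. It therefore takes $U$ to $U'$. If it takes the end of a path adjacent to $v$ to the wrong end, then neither end has a neighbor outside $U$ and the path. In that case the path is a module of $X-v$ and can be reversed. So $X\cong X'$, a contradiction.

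If $H$ were not NHCA, it would be a minimal non-NHCA graph, and Theorem~\ref{thm:cgs} would give a thread of order $n-O(1)$.
\end{proof}

\subsection{Chains}

A \emph{chain} of length $r$ in a graph $X$ is a sequence $M_1\subset\dots\subset M_r$, together with two vertices $z_1,z_2\in M_1$, such that
\begin{itemize}
\item $M_i$ has exactly one splitter $v_i$, and $v_i\in M_{i+1}$ for $i<r$;
\item (\emph{minimality}) no proper module of $X[M_i]$ contains both $z_1$ and $z_2$.
\end{itemize}
This is a variant of the chains of \citet{CKOS}. The \emph{layers} are the sets $Y_i=M_{i+1}\setminus M_i$. A vertex is \emph{black} if it is adjacent to $z_1$, and \emph{white} otherwise. A vertex outside $M_{i+1}$ is adjacent to all or none of $M_i$, according to its color. Put $L=n^{0.8}$. The chain is \emph{mixed} if any $L$ consecutive layers contain both colors.

\begin{lemma}\label{lem:absorb}
In a mixed chain, let $B$ contain a vertex $y\in M_g$ and a vertex $y'\notin M_{g+4L}$ that does not split $M_{g+4L}$. Let $E$ contain the splitters of $B$, and suppose that $E$ has at most two vertices in $Y_{g+1}\cup\dots\cup Y_{g+3L}$. Then $M_g\setminus E\subseteq B$.
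\end{lemma}

\begin{proof}
These layers have a vertex $x\notin E$ whose color differs from that of $y'$. It splits $\{y,y'\}$, so $x\in B$. Now every vertex of $M_g$ splits $\{x,y'\}$.
\end{proof}

\begin{lemma}\label{lem:chains}
Neither $G$ nor $H$ has a mixed chain of length $r\geq n^{0.98}$.
\end{lemma}

\begin{proof}
Suppose that $X$ has one. Lemma~\ref{lem:absorb} and minimality give the following, for $i\geq g+5L$.
\begin{itemize}
\item[$(*)$] If $B$ meets $M_g$, has at least $|M_{g+5L}|$ vertices, and has at most one splitter, which lies outside $M_i$, then $M_i\subseteq B$.
\end{itemize}
The same argument applies to any copy of $X[M_i]$ that has at most one splitter in some other graph. It also applies to $M_i-v_t$ in $X-v_t$, and to its copies, when $t\leq g-2$. Indeed, $v_t$ can be put back before invoking minimality, because no vertex outside $M_g$ splits $\{z_1,v_t\}$.

Take isomorphisms $\varphi_t\colon X-v_t\to X'-v_t'$ and put $A_t=\varphi_t(M_t)$. The only possible splitter of $A_t$ is $v_t'$. Let $g=r/10$, and consider the $\Omega(r/L)$ multiples $t$ of $10L$ in $[r/3,2r/3]$. The set $\varphi_t(M_g)$ and the complement of $A_t+v_t'$ have $\Omega(r)$ vertices. As $(r/L)(r/n)^2\to\infty$, there are three such indices for which the sets $\varphi_t(M_g)$ have a common vertex, and so do the complements. Below, $i$ and $t$ are distinct indices among these three.

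\emph{Claim 1: if $i<t$, then $A_i+v_i'\subseteq A_t$.} If $v_i'\notin A_t$, then $(*)$ gives $A_t\subseteq A_i$, which is impossible by size. So $v_i'\in A_t$. If also $v_t'\in A_i$, then $A_i\cup A_t$ is a proper module, contrary to Lemma~\ref{lem:modules}. So $v_t'\notin A_i$, and $(*)$ gives $A_i\subseteq A_t$.

\emph{Claim 2: $\varphi_t(M_i-v_t)=A_i-v_t'$ and $\varphi_t(v_i)=v_i'$.} Work in $X-v_t$, and put $A=M_i-v_t$ and $B=\varphi_t^{-1}(A_i-v_t')$. These sets have equal size. The only splitter of $A$ is $v_i$, and the only possible splitter of $B$ is $b=\varphi_t^{-1}(v_i')$. If $t>i$, then $(*)$ applies to $A$ and $B$ in both directions. We prove this case first. For $t<i$ it gives $\varphi_i(M_t)=A_t$ and $\varphi_i(v_t)=v_t'$. Then $B$ is a copy of $A$, and $(*)$ again applies in both directions, with $t+2$ in place of $g$.

So $A=B$ unless $b\in A$ and $v_i\in B$. In that case $A\cup B$ is a module of $X-v_t$, so by minimality it contains $M_{i+6L}-v_t$. Lemma~\ref{lem:absorb} then gives $B\supseteq M_{i+2}\setminus\{b,v_t\}$, and $|B|>|A|$. This proves Claim~2.

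Name the three indices $h<i<j$. Use $\varphi_j$ on $M_i$ and $\varphi_h$ on its complement. By Claim~2 this is a bijection onto $V(X')$. Both maps send $v_i$ to $v_i'$, and no other vertex splits $M_i$ or $A_i$. Hence the bijection is an isomorphism, a contradiction.
\end{proof}

\section{Removable sets}\label{sec:removable}

Fix a model of $G$, and let $n^{0.6}\leq\lambda\leq n/20$. Divide the circular sequence of cells into as few consecutive \emph{blocks} as possible, each being a single cell or having at most $\lambda$ vertices. Two consecutive blocks have more than $\lambda$ vertices in total. Define \emph{mirror blocks} in the same way for the opposite direction. By Lemmas~\ref{lem:unique} and~\ref{lem:modules}, a block and a mirror block share at most $\lambda$ vertices.

Say that $v$ \emph{touches} $y$ if an extreme of $v$ is a run by itself and $y$ has an extreme in a neighboring run. Every vertex is touched by at most four vertices. Two vertices are \emph{related} if they share both a block and a mirror block, or if they touch a common vertex. At most $4n/\lambda$ vertices touch more than $\lambda$ vertices; we call them \emph{heavy}. Every other vertex is related to at most $5\lambda$ vertices.

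A set $P$ is \emph{$\lambda$-removable} if its vertices are pairwise unrelated and $G-A$ is $\lambda$-tight for every $A\subseteq P$.

\begin{lemma}\label{lem:greedy}
Either $G$ has a $\lambda$-removable set of size $n^{0.001}$ for some $\lambda$, or there is a set $W$ with $|W|<n^{0.001}$ such that $G-W$ has a chain of length $n^{0.99}$.
\end{lemma}

\begin{proof}
Put $p=n^{0.001}$, $\mu=n^{0.997}$ and $\lambda=2p\mu$. Delete pairwise unrelated non-heavy vertices one at a time, so that the graph is $(t+1)\mu$-tight after $t$ deletions. Whenever a vertex is deleted, reserve one of its remaining neighbors and one of its remaining non-neighbors, never to be deleted. Suppose that a set $P$ of $p$ vertices is deleted. Each of them splits $V(G-P)$, so a proper module of $G-A$, with $A\subseteq P$, does not contain $V(G-P)$. It thus has fewer than $(p+1)\mu+p\leq\lambda$ vertices, and $P$ is removable.

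Otherwise the process stops at a graph $F=G-W$, with $|W|=t<p$. For all but $o(n)$ vertices $v$, the graph $F-v$ has a proper module $M_v$ with at least $(t+2)\mu$ vertices. Let $O_v=V(F)\setminus M_v$; it contains $v$ and some other vertex.

\emph{Claim: $|O_v|\leq\mu$ for at most $n/2+O(\mu)$ vertices $v$.} For two such vertices with $v\notin O_w$ and $w\notin O_v$, the set $M_v\cup M_w$ is a module of $F$, so $O_v\cap O_w=\emptyset$. We distinguish three kinds of $v$.
\begin{enumerate}[(a)]
\item Some vertex of $O_v-v$ is adjacent to all of $M_v$. It has a non-neighbor in $O_v$. By (F2), no three vertices of this kind have pairwise disjoint sets $O_v$.
\item There is no edge between $O_v-v$ and $M_v$, and some $y_v\in O_v-v$ is not adjacent to $v$. If three vertices of this kind had disjoint sets $O_v$, their vertices $y_v$ would form an asteroidal triple, and no hole would dominate all three. This contradicts (F1).
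\item There is no such edge, and $v$ is adjacent to all of $O_v-v$. Then $v$ is a cut vertex and no vertex of $O_v-v$ is. So these sets $O_v$ are pairwise disjoint, and there are at most $n/2$ of them.
\end{enumerate}
The digraph with arcs $v\to w$ for $w\in O_v-v$ has outdegree less than $\mu$, and it has no three independent vertices of kind (a) or of kind (b). So these kinds have $O(\mu)$ vertices, proving the claim.

For at least $n/3$ vertices $v$ there are now at least $\mu^3$ triples $(z_1,z_2,z_3)$ such that $z_1,z_2\in M_v$ lie in different maximal modules of $F$ and $z_3\in O_v-v$. Some triple serves $n^{0.99}$ vertices $v$. For each of them, replace $M_v$ by the smallest module of $F-v$ containing $z_1,z_2$; its only splitter is $v$. If $v\notin M_w$, then $M_w\subseteq M_v$ by minimality. This cannot happen in both directions, as the splitters differ. Nor can we have both $v\in M_w$ and $w\in M_v$, since $M_v\cup M_w$ would be a module of $F$ containing $z_1,z_2$ and avoiding $z_3$. Hence the sets $M_v$ form a chain.
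\end{proof}

\begin{theorem}\label{thm:removable}
For some $\lambda$, the graph $G$ has a $\lambda$-removable set of size at least $n^{0.001}$.
\end{theorem}

\begin{proof}
We may assume that $F=G-W$ has the chain of Lemma~\ref{lem:greedy}. No $L$ consecutive layers are all black: in such layers $v_{i+1}$ has a non-neighbor in $Y_i$, and three distant pairs of this kind contradict (F2). So either $L$ consecutive layers are white or the chain is mixed.

In both cases we divide a range of layers into \emph{windows}. Each chosen vertex $a$ has its own window, and a \emph{companion} $a^*\notin P$ in that window, with the same color and the same neighbors in $W$. Thus $a$ and $a^*$ have the same neighbors, except within two layers of the window. The window lies in a larger union of layers, its \emph{surrounding}, with fewer than $\lambda/2$ vertices.

Suppose that $G-A$, with $A\subseteq P$, has a proper module $M$ with at least $\lambda$ vertices. By Lemma~\ref{lem:modules}, some $a\in A$ splits $M$. Since $a^*$ does not, $M$ has a vertex $y$ within two layers of the window of $a$. It also has a vertex $y'\in V(F)$ outside the surrounding. We shall deduce that $M\cup A$ contains all the surroundings. Because of the companions, $M\cup A$ is then a proper module of $G$, a contradiction.

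\emph{Case 1: $L$ consecutive layers are white.} By minimality each of them is connected, and $v_{i+1}$ has a neighbor in $Y_i$. The only edges between different layers of this range join $v_{i+1}$ to $Y_i$. Take a shortest path $\Pi$ within these layers from their first to their last splitter. By (F3), the arcs of a layer $Y_i$ in the middle third lie between $v_{i-2}$ and $v_{i+2}$, so each of them meets $\Pi$.

Divide the middle third into windows of $n^{0.75}$ layers. The surrounding of a window consists of it and the two neighboring windows. Every window has at least $n^{0.01}$ vertices outside $\Pi$. Otherwise, applying (F3) to the vertices of $W$, we would find in $\Pi$ a thread of $G$ contradicting Lemma~\ref{lem:threads}. By (F4), two of these vertices can serve as $a$ and $a^*$. For some $\lambda$, there are $\Omega(n^{0.05}/\log n)$ windows with disjoint surroundings whose sizes lie in $[\lambda/4,\lambda/2)$. Keep every hundredth of them. The chosen vertices then lie in different blocks, as a cell has at most two vertices of $\Pi$. A vertex touched by $a$ lies in $W$ or in the surrounding of $a$. After discarding at most $4|W|$ chosen vertices, the rest are unrelated.

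Now consider $M$, $y$ and $y'$. Either $y'$ is adjacent to the whole middle part of $\Pi$, or it has no neighbor on $\Pi$ near $y$. In both cases at least two vertices of $\Pi$ equal $y$ or split $\{y,y'\}$, so they lie in $M$. As $\Pi$ is prime, $\Pi\subseteq M$. Every other vertex of the middle third splits $\Pi$, and so lies in $M\cup A$.

\emph{Case 2: the chain is mixed.} Let $W_i$ be the smallest subset of $W$ such that no vertex of $W$ splits $M_i\cup W_i$. These sets increase with $i$. For each $w\in W$, the property that some vertex of $F-M_i$ splits $\{w,z_1\}$ is monotone in $i$. Pass to a subchain of $r\geq n^{0.98}$ consecutive sets, renumbered from $1$, on which $W_i$ and all these properties are constant. If no $w\in W_1$ has the property, then the sets $M_i\cup W_1$ form a mixed chain of $G$, contrary to Lemma~\ref{lem:chains}. So some vertex $o$ of $F-M_r$ splits $\{w,z_1\}$ for some $w\in W_1$.

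Put $\lambda=n^{0.9}$. Divide the middle third into windows of $L$ layers, and let the surrounding extend $5L$ layers to each side. Only $O(n^{0.1})$ surroundings are too large. By (F4), all but $O(|W|^2)$ of the splitters $v_i$ in a window have a companion. So there are $\Omega(r)$ non-heavy candidates, and we can choose greedily $n^{0.01}$ of them that are unrelated and at least $20L$ layers apart.

Apply Lemma~\ref{lem:absorb} in $F$ to $M\setminus W$, with $E=A$ and with $y,y'$ in the appropriate order. It gives $M_1\subseteq M$. Hence $W_1\subseteq M$, and so $o\in M$. A second application, with $z_1$ and $o$, gives $M_{r-5L}\subseteq M\cup A$.
\end{proof}

\section{Exchanging vertices}\label{sec:exchange}

In this section $k$ is a constant, fixed at the very end. The constants $\varepsilon$, $m_1$, $m_2$ and $m$ below do not depend on $k$.

\subsection{Sites and zones}

Take the set given by Theorem~\ref{thm:removable}. We shrink it a few times, always keeping $n^{\Omega(1)}$ vertices. No two of its vertices share both a block and a mirror block. So, after reflecting the model if necessary, we may assume that they lie in different blocks. Keeping every fifth one, consecutive vertices are separated by a cut and by more than $2\lambda$ positions.

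Let $p$ vertices remain. If half of the arcs contain fewer than $\sqrt p$ of the $p$ beginning points, keep a subset in which each arc ends before the next one begins. Otherwise, keep $\Omega(\sqrt p)$ of the other arcs, chosen among $\sqrt p/2$ consecutive ones. None of these ends in the stretch where they begin, or two arcs would cover the circle. We may also assume that they end in pairwise different cuts, or all in the same cut. We obtain a set of \emph{markers} of one of the following types.
\begin{description}
\item[Type 1:] each marker ends before the next one begins.
\item[Type 2:] the markers end in different cuts. Here we drop every other arc in the order of the ending points, so that each marker ends between two dropped arcs, its \emph{separators}.
\item[Type 3:] the markers end in the same cut. Here we drop one arc, the \emph{spare}.
\end{description}

For some $q=n^{\varepsilon}$, form $q$ groups of $3q^2$ consecutive markers, leaving $q^2$ further markers before, between and after the groups. In Lemma~\ref{lem:begin} we shall choose one marker, a \emph{site}, from the middle third of each group. Let $P$ be the set of sites and $R=G-P$. Every ending point of $R$ lies in a cut or is followed by one within $\lambda$ positions. So each cell of $R$ contains $O(1)$ markers.

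For a site $a$, let $I_a$ be the union of the cells of $R$ from that of the first to that of the last marker of its group. In Type~2, let $J_a$ be the union of the cells of $R$ between the ending points of the separators of $a$; otherwise put $J_a=\emptyset$. These are the \emph{zones} of $a$. All zones are disjoint, and no two zones $I_a$ are consecutive. In Type~3, let $C^*$ be the last cell of the spare in $R$; it lies in no zone.

\begin{lemma}\label{lem:twins}
No class of twins of $R$ is split by two sites.
\end{lemma}

\begin{proof}
Since no three arcs cover the circle, the arcs of a class of twins begin in one run of $R$ and end in one run of $R$. A site that splits the class has an extreme of the opposite kind inside one of these runs. In each of the three types, this extreme is a run of $G$ by itself. If several sites interrupted the same run of $R$, two consecutive ones would touch a common vertex. So a site that splits the class touches all its members, and there is at most one such site.
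\end{proof}

A \emph{state} over $A\subseteq P$, where $|A|\leq k$, is a graph that contains $G-A$ and is isomorphic to $G$ or to $H$. We give it the direction that agrees with that of $R$. Its $q$ vertices outside $R$ are its \emph{guests}; they include the sites not in $A$. A guest $w$ \emph{belongs} to a site $a$ if $w$ splits $V(R)$ and, in the tight graph $R+w$, its cell lies between the first and the last cell meeting $I_a$, inclusive.

\subsection{Where the guests begin}

\begin{lemma}\label{lem:begin}
There is a constant $m_1$ and a choice of sites such that, in every state, all but at most $m_1$ sites have a guest belonging to them.
\end{lemma}

\begin{proof}
Let $\omega$ be the word of $G$, and let $u$ be one of the at most $4n$ words of $G$ and $H$. Take large absolute constants $c\ll c'$. For a marker $a$ in the middle third of a group, let $\Sigma_a$ be the interval of positions extending $c'k$ markers to each side of $a$. Call $a$ \emph{slippery} for $u$ if, for some $s$ with $|s|\leq k$,
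\begin{enumerate}[(i)]
\item outside $ck$ intervals of length $c\lambda$, the positions $i$ spanned by the group satisfy $\omega(i)=u(i+s)$ before $a$, and $\omega(i)=u(i+s-1)$ after $a$; and
\item the letters $\omega(i)$ and $u(i+s)$, for $i\in\Sigma_a$, are not all equal.
\end{enumerate}
Fix $u$, $s$ and a group, and consider its first and last slippery markers. Between them, and outside their exceptional intervals, $\omega(i)=u(i+s)=\omega(i+1)$. By (ii), for every slippery $a$ the interval $\Sigma_a$ meets an exceptional interval or contains one of these two markers. So each group has $O(k^3)$ slippery markers for $u$.

Choose the sites independently and uniformly. The probability that $j$ of them are slippery for $u$ is at most $(O(k^3)/q)^j$. Hence, for some choice, at most $2/\varepsilon$ sites are slippery for any one word.

Let $X$ be a state over $A$, and let $a$ be a site to which no guest belongs. By (F1) and Theorem~\ref{thm:lss}, a guest that does not split $V(R)$ exists only if the model of $R$ leaves a gap, and then it begins in the gap or before the next ending point of $R$. So, with the exception of at most one $a$, no guest begins between two vertices of $I_a$. Apply Lemma~\ref{lem:delete}(ii) to pass from $G$ to $G-A$ and from $G-A$ to $X$. For a suitable origin of the word $u$ of $X$, which is the same for all such $a$, this gives (i). It remains to prove (ii).

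Suppose that all those letters equal $(\beta,\tau)$. Then $\beta\geq1$, and each position is followed by a cut. Choose non-exceptional cuts in $\Sigma_a$, one before $a$ and one after the next marker. Between them, $X$ has one position fewer than $G$, and so $\beta$ fewer ending points. The only site that can end there is $a$. Therefore $\beta=1$, the arc $a$ ends there, and no guest of $X$ does. It follows that, between these cuts, all the cells and cuts of $G-A$ have size one, as in $X$.

If $\tau=1$, then the vertices of $G$ in $\Sigma_a$ form a module, contrary to Lemma~\ref{lem:modules}. If $\tau=0$, then $s(a)$ lies between two ending points different from $t(a)$. These become consecutive in $G-A$, so they lie in one cut or in a core. This is again a contradiction.
\end{proof}

\subsection{Comparing two states}

The \emph{parts} of $R$ are the zones and the remaining cells. Consider a subgraph of a state consisting of $R$ and of guests that belong to distinct sites, and add each guest to the corresponding part $I_a$. This graph is tight and, by Lemma~\ref{lem:delete}(i), each part is a union of consecutive cells. The \emph{span} of a vertex is the sequence of parts from its own to the one containing its last cell. For vertices of $R$ and for sites, the span does not depend on the other guests present.

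A vertex is \emph{inner} for $a$ if its span begins and ends in zones of $a$. In Type~3, it is also inner if its span goes from $I_a$ to $C^*$ and it covers all of $C^*$. Note that $a$ is inner for $a$. Let $D_a$ be the set of inner vertices in $R$. The other vertices of $R$ whose span begins or ends in a zone of $a$ are the \emph{lines} of $a$. Let $T_a$ be the set of lines whose class of twins in $R$ is split by $a$. By Lemma~\ref{lem:twins}, the sets $D_a\cup T_a$ are pairwise disjoint.

A guest $w$ belonging to $a$ is \emph{local} if it is inner for $a$ and has the span of $a$. A local guest is a \emph{copy} of $a$ if there is an isomorphism $\pi\colon R+w\to R+a$ that preserves spans, fixes every vertex of $R$ outside $D_a\cup T_a$, and takes each vertex of $T_a$ to one of its twins in $R$. Being a copy depends only on the neighbors of $w$ in $R$, and every site is a copy of itself.

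Let $X$ be a state, and let $\Phi$ be a sequence of guests such that the remaining guests belong to distinct sites. Fix an isomorphism from $X$ to $G$ or $H$. The \emph{frame} of $(X,\Phi)$ records this graph, the image of $\Phi$, the direction of the image of $X-\Phi$, the image of the first cell of one fixed part, and the $|\Phi|$ sites without a guest in $X-\Phi$. There are $n^{O(|\Phi|+1)}$ frames. If $(X,\Phi)$ and $(Y,\Psi)$ have the same frame, composing the isomorphisms gives an isomorphism $\theta\colon X\to Y$ with $\theta(\Phi)=\Psi$. Corresponding parts of $X-\Phi$ and $Y-\Psi$ have equal sizes, so $\theta$ preserves parts and spans.

\begin{lemma}\label{lem:compare}
In this situation, suppose that the site $a$ is a guest of $Y-\Psi$, and let $w$ be the guest of $X-\Phi$ that belongs to $a$. Then $w$ is local. If no other guest of $X-\Phi$ or $Y-\Psi$ has a span ending in a zone of $a$, then $w$ is a copy of $a$, by a map $\pi$ that agrees with $\theta$ on $D_a\cup T_a\cup\{w\}$.
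\end{lemma}

\begin{proof}
The map $\theta$ takes $I_a+w$ onto $I_a+a$, preserving spans and the property of being inner. The vertices of $I_a$ have the same spans, and the same ones are inner, in both graphs. Hence $w$ is local.

For the second assertion, note that $\theta$ takes $D_a+w$ onto $D_a+a$. By hypothesis it also permutes the set $S$ of lines with any given span. Preorder $S$ by cells. The preorders in $X-\Phi$ and in $Y-\Psi$ both refine the one in $R$. Therefore $\theta$ takes each initial segment of the preorder in $R$ to an initial segment of the same size of the preorder in $Y-\Psi$, that is, to itself. The same holds for last cells. So a line $y$ and $\theta(y)$ have the same cell and the same last cell in $R$. By Lemma~\ref{lem:unique} they lie in one maximal module. They are twins, since they cover another cell.

Let $z\in V(R)$ be neither inner nor a line. Its adjacency to an inner vertex depends only on the span of that vertex, and it does not split a pair of twins. So the map that agrees with $\theta$ on inner vertices and lines, and fixes every such $z$, is an isomorphism $R+w\to R+a$. Finally, undo this map on each class of twin lines that $a$ does not split.
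\end{proof}

We use the following remark twice. Given $n^{c}$ subsets of bounded size of a set with $n^{\delta}$ elements, a random subset with $n^{\delta/2}$ elements meets each of them in at most $3c/\delta$ elements, with positive probability. The bound $3c/\delta$ does not depend on the bound on the sizes.

Call a site \emph{vacant} in a state if no guest is a copy of it.

\begin{lemma}\label{lem:vacant}
There is a constant $m$ and a set $P_1$ of $n^{\varepsilon/2}$ sites such that every state over a subset of $P_1$ has at most $m$ vacant sites.
\end{lemma}

\begin{proof}
For each state $X$ over $A$, Lemma~\ref{lem:begin} allows us to choose $\Phi$ with $|\Phi|\leq m_1$, avoiding the sites outside $A$. For each frame that occurs, fix one pair $(Y,\Psi)$ with that frame, where $Y$ is a state over $A_Y$. Call a site \emph{exceptional} for the frame if it lies in $A_Y$, or if the span of another guest of $Y-\Psi$ ends in one of its zones. There are at most $2k$ such sites. By the remark, we can choose $P_1$ with at most $m_2$ exceptional sites for each frame.

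Let $X$ be a state over $A\subseteq P_1$. By Lemma~\ref{lem:compare}, every non-exceptional site of $A$ has a local guest in $X-\Phi$. So at most $m_2$ guests of $X-\Phi$ are not local, and their spans end in zones of at most $m_2$ sites. By the same lemma, no other non-exceptional site of $A$ is vacant. Take $m=2m_2$.
\end{proof}

\subsection{The parity argument}

An exchange may move a vacancy from one site to another. The next lemma shows that such moves cannot account for the alternation between $G$ and $H$.

\begin{lemma}\label{lem:ramsey}
Let $j\geq0$, and let $Z$ be a set that is sufficiently large in terms of $j$. There is no nonempty $2$-colored family of $j$-subsets of $Z$ such that, for every member $S$ and every $a\in Z\setminus S$, the set $S+a$ contains a member of the other color.
\end{lemma}

\begin{proof}
The case $j=0$ is clear. For $j>0$, Ramsey's theorem gives a large $Z'\subseteq Z$ whose $j$-subsets are all members of one color, or are all non-members. The first option contradicts the hypothesis. Choose a member $S$ maximizing $|S\cap Z'|$; this number is less than $j$. Take the members that agree with $S$ outside $Z'$, and intersect them with $Z'$. By maximality, the resulting family satisfies the hypothesis on $Z'$, contrary to induction.
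\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take constants $0=k_0<k_1<\dots<k_{m+1}=k$, each sufficiently large in terms of $m$, $\varepsilon$ and its predecessor. Let $d_i$ be the largest number of vacant sites in a state over at most $k_i$ sites of $P_1$. By Lemma~\ref{lem:vacant}, $d_i=d_{i+1}$ for some $i$. Choose a state $K$ over $A_0\subseteq P_1$, with $|A_0|\leq k_i$ and $d_i$ vacant sites. Let $\Phi$ list its vertices outside $G-A_0$. Remove from $P_1$ the sites in $A_0$ and those to which a member of $\Phi$ belongs.

For a set $B$ of $k_{i+1}-k_i$ remaining sites, a \emph{$B$-state} is a state over $A_0\cup B$ that contains $K-B$. Since $d_{i+1}=d_i$, its $|B|$ vertices outside $K-B$ are copies of distinct sites, each in $B$ or vacant in $K$. Call a copy $w$ of $a\in B$ \emph{exact} if $\pi$ can be chosen to preserve adjacency to each vertex of $\Phi$, the neighbors of $a$ being taken in $K$.

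For each frame of a pair $(Y,\Phi)$, where $Y$ is a $B_Y$-state for some $B_Y$, fix one such pair. If a $B$-state has that frame, then $\theta$ fixes $\Phi$ pointwise and all the other guests of both states are local. By Lemma~\ref{lem:compare}, its copies of sites in $B\setminus B_Y$ are exact. There are $n^{O(k_i+1)}$ frames. By the remark preceding Lemma~\ref{lem:vacant}, we can therefore fix $B$ so that the number of inexact copies of sites of $B$ in any $B$-state is bounded in terms of $k_i$ and $\varepsilon$.

Choose a $B$-state with as many such inexact copies as possible, and let $Z$ consist of the sites of $B$ that do not have one. Among the $B$-states containing these copies, choose one maximizing the number $j\leq m$ of vacant sites in $Z$. Delete its copies of sites of $Z$, and call the resulting graph $K_0$. Let $\mathcal F$ be the family of all $B$-states that contain $K_0$. By the two maximality conditions, each member of $\mathcal F$ consists of $K_0$ and exact copies of all but $j$ sites of $Z$.

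\emph{Claim: the isomorphism type of a member of $\mathcal F$ is determined by its set of vacant sites in $Z$.} Let $w$ be its copy of $a\in Z$, with the map $\pi$ that witnesses exactness. Let $z\notin\Phi$ be another guest, so that $z$ is a copy of a site $b\neq a$. The adjacency of $z$ to a vertex of $D_a+w$ depends only on their spans. In particular, $z$ and $w$ are adjacent exactly when $b$ and $a$ are adjacent in $G$. By Lemma~\ref{lem:twins}, $b$ splits no class of twins in $T_a$. Neither does $z$, because the isomorphism $R+z\to R+b$ fixes $T_a$ pointwise. Hence $\pi$, extended by the identity, is an isomorphism onto the graph obtained by replacing $w$ with $a$. Here $a$ is joined to $\Phi$ as in $K$, and to the other guests as it is joined to their sites in $G$. Doing this for each copy in turn gives a graph that depends only on the vacant sites. This proves the claim.

Color each such set $S$ of vacant sites according to whether its states are isomorphic to $G$ or to $H$. Let $a\in Z\setminus S$, and delete the copy of $a$ from a corresponding state. Since $G$ and $H$ have the same set of cards, we can add a vertex so as to obtain the other graph. The result belongs to $\mathcal F$, has the other color, and its vacant sites in $Z$ lie in $S+a$. As $k_{i+1}$, and hence $Z$, is large, this contradicts Lemma~\ref{lem:ramsey}.
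\end{proof}

\section{Conclusions}

We proved Harary's conjecture for all sufficiently large NHCA graphs, and in particular for all sufficiently large interval graphs. The Kelly--Ulam conjecture follows for the same graphs. The bound $n_0$ comes from Ramsey's theorem and is far beyond the reach of computation, so finitely many NHCA graphs remain unsettled. It would be interesting to have a proof for all orders.

Our argument does not cover general circular-arc graphs. When two or three arcs may cover the circle, a prime graph can have many essentially different models, and Lemma~\ref{lem:unique} fails. Helly circular-arc graphs, whose clique orderings are still described by PC-trees, seem a natural next case.

\end{document}
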